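# A short proof of the PBW theorem for graded rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardizzoni, Saracco and Ştefan proved that the PBW property of a deformation of a graded ring $A$, over an arbitrary base ring $S$, is decided by the Jacobi conditions up to the top degree of $\operatorname{Tor}_3^A(S,S)$. We give a one-page proof. The failures of the Jacobi conditions form a graded bimodule, and one long exact sequence shows that $\operatorname{Tor}_3^A(S,S)$ maps onto its indecomposables. A variant of the argument removes all projectivity hypotheses. It also proves the version of the theorem for quotients of rings other than tensor rings.

## 1. The theorem

Let $T=\bigoplus_{n\ge0}T^n$ be a graded ring generated by $V=T^1$ over $S=T^0$, with projections $p^n:T\to T^n$. Write $T^+=\bigoplus_{n>0}T^n$, and put $X^{\le n}=X\cap\bigoplus_{i\le n}T^i$ for $X\subseteq T$. Unadorned tensor products are over $S$, and maps of graded modules have degree zero.

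Let $P\subseteq T$ be an $S$-subbimodule with $P\cap S=0$. Put
$$R=\bigoplus_n p^n(P^{\le n}),\qquad I=\langle R\rangle,\qquad A=T/I,\qquad U=T/\langle P\rangle .$$
One says that $P$ is of *PBW type* if the natural surjection $A\to\operatorname{gr}U$ is bijective. The *Jacobi conditions* are
$$(J_n):\quad P_{n+1}\cap T^{\le n}\subseteq P_n,\qquad\text{where}\quad P_n=\sum_{i+j+k\le n}T^iP^{\le j}T^k .$$
Since $P_0=0$ and $P_1=P^{\le1}$, condition $(J_0)$ always holds.

A *bimodule of relations* is a graded subbimodule that generates $I$ and meets $VI+IV$ in zero.

**Theorem 1.** *Let $T=T_S(V)$ be the tensor ring of any bimodule $V$ over any ring $S$. Suppose that $R$ is a bimodule of relations. Then the following are equivalent:*

1. *$P$ is of PBW type;*
2. *$(J_n)$ holds for all $n$;*
3. *$(J_n)$ holds for those $n\ge1$ with $\operatorname{Tor}^A_{3,n+1}(S,S)\ne0$.*

The second index of Tor is the internal degree. For a graded module $X$, put $c_X=\sup\{n-1: X^n\neq0\}$, with $c_X=-1$ if $X=0$. Let $c(A)$ be this number for $X=\operatorname{Tor}_3^A(S,S)$.

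The main theorem of Ardizzoni, Saracco and Ştefan is the following special case [ASS, Introduction and Theorem 5.4(2)]. Call a bimodule map $\alpha$ from a graded subbimodule of $T$ to $T$ *filtered* if $\alpha(r)-r\in T^{\le n-1}$ for every homogeneous $r$ of degree $n$.

**Corollary 2.** *Let $A=T_S(A^1)/\langle R\rangle$, where $R$ is a bimodule of relations, and suppose that $A^1$ and $R$ are projective left $S$-modules. Let $\alpha:R\to T_S(A^1)$ be filtered. Then $P=\alpha(R)$ is of PBW type if and only if $c(A)=-1$ or $(J_n)$ holds for $1\le n\le c(A)$.*

Indeed, $\alpha$ preserves the top component of every nonzero element. So the bimodule of leading terms of $P$ is $R$, and $P\cap S=R^0=0$. Theorem 1 applies.

### Previous results

Over a field, the criterion is due to Braverman–Gaitsgory [BrG] and Polishchuk–Positselski [PP] for Koszul algebras, and to Fløystad–Vatne [FV] and Berger–Ginzburg [BeG] for $N$-Koszul algebras. Positselski [Po] treats Koszul rings over a general base.

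Berger and Ginzburg allow $S$ to be von Neumann regular. They require the relations to have a single degree $N$ and $\operatorname{Tor}_3$ to lie in degree $N+1$. Their proof describes the syzygies explicitly and rewrites them inductively.

Cassidy and Shelton [CS] proved Corollary 2 for finitely presented algebras over a field. They homogenize $U$ to a central extension $D$ of $A$ and lift a minimal resolution from $A$ to $D$.

The only earlier proof of Corollary 2 in full that I know is that of [ASS], which follows this strategy. It translates the Jacobi conditions into regularity of a central element (§2) and constructs and analyses a candidate resolution over $D$ (§3). It then finds a presentation of $D$ to show that the first homology of this candidate vanishes (§4). These sections take about twenty pages.

### What is new

Section 2 proves Theorem 1 when $V$ is left flat, and hence proves all of Corollary 2. It needs no central extension, no lifted resolution and no description of the syzygies. The only outside tool is the long exact sequence of Tor.

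Sections 3 and 4 are supplements. Section 3 removes flatness, so that neither projectivity hypothesis in Corollary 2 is needed. To my knowledge this is new. Section 4 uses the same argument to prove the other general forms of the theorem in [ASS].

Several ideas are borrowed. Identity (a) below is the algebra form of the Peiffer identity for crossed modules [Wh, BM]. It replaces the computation with non-overlapping relations in [BeG]. Sequence (3) is modelled on Hopf's sequence $H_3(\pi_1X)\to(\pi_2X)_{\pi_1X}\to H_2(X)$. The principle that homology controls the obstructions to being a standard basis appears in Golod's work [Go].

## 2. Proof of Theorem 1 for left flat $V$

### The equivalence of 1 and 2

This standard step holds for any $T$. Note that $p^n(P_n)=I^n$ and $\bigcup_nP_n=\langle P\rangle$. The kernel of $T\to\operatorname{gr}U$ in degree $n$ is $p^n(\langle P\rangle^{\le n})$.

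If all the Jacobi conditions hold, then applying them repeatedly gives $P_m\cap T^{\le n}=P_n$ for $m\ge n$. Thus $\langle P\rangle^{\le n}=P_n$, and the kernel is $I$.

Conversely, if the kernel is $I$, then $\langle P\rangle^{\le n}=P_n+\langle P\rangle^{\le n-1}$. By induction $\langle P\rangle^{\le n}=P_n$, which gives $(J_n)$.

Since 2 trivially implies 3, it remains to prove that 3 implies 2.

### The bimodule of failures

Consider the graded $T$-bimodule and the surjective bimodule map
$$G=\bigoplus_nP_n/P_{n-1},\qquad \partial:G\to I,\qquad \partial[x]=p^n(x)\quad(x\in P_n).$$
The kernel $N$ of $\partial$ has components
$$N^{n+1}=(P_{n+1}\cap T^{\le n})/P_n .$$
So $(J_n)$ says exactly that $N^{n+1}=0$. We have $N^0=N^1=0$, and we must show that $N=0$. We use three facts.

**(a)** *$\partial(g)h=g\,\partial(h)$ for all $g,h\in G$.*

Let $g=[x]$ and $h=[y]$, with $x\in P_i$ and $y\in P_j$. Both sides equal $[xy]$, because $(x-p^ix)y$ and $x(y-p^jy)$ lie in $P_{i+j-1}$.

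**(b)** *$N\subseteq VG+GV$.*

By the definition of $P_n$, any $g\in G^n$ has the form $[x]+g'$, with $x\in P^{\le n}$ and $g'\in VG+GV$. If $\partial g=0$, then
$$p^n(x)=-\partial g'\in R\cap(VI+IV)=0 .$$
Hence $x\in P^{\le n-1}\subseteq P_{n-1}$, and $g=g'$.

**(c)** *If $V$ is left flat, then $N\cap GV=NV$.*

By flatness, the sequence $N\otimes V\to G\otimes V\to T\otimes V=T^+$ is exact. If $\sum g_iv_i\in N$, then $\sum g_i\otimes v_i$ maps to zero in $T^+$. It therefore comes from $N\otimes V$, so $\sum g_iv_i\in NV$.

### The exact sequence

By (c), the sequence
$$0\to N/NV\to G/GV\to I/IV\to0\tag{1}$$
is exact. It consists of left $A$-modules, because (a) gives $IG=GI\subseteq GV$.

Since $A\otimes V=T^+/IV$, we also have the exact sequence
$$0\to I/IV\to A\otimes V\to A\to S\to0 .\tag{2}$$
Its two middle terms are flat left $A$-modules, so $\operatorname{Tor}_1^A(S,I/IV)\cong\operatorname{Tor}_3^A(S,S)$. Applying $S\otimes_A-$ to (1) therefore gives an exact sequence of graded modules
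$$\operatorname{Tor}_3^A(S,S)\longrightarrow\frac{N}{VN+NV}\longrightarrow\frac{G}{VG+GV}.\tag{3}$$
The second arrow is zero by (b). Thus
$$\operatorname{Tor}_3^A(S,S)\ \text{ maps onto }\ N/(VN+NV).\tag{4}$$

Suppose that $N\ne0$, and let $N^{n+1}$ be its lowest nonzero component. Then $n\geq 1$ and $(J_n)$ fails. Since $VN+NV$ vanishes in degree $n+1$, statement (4) gives $\operatorname{Tor}^A_{3,n+1}(S,S)\ne0$. This contradicts condition 3. ∎

This completes the proof of Corollary 2.

## 3. Removing flatness

Flatness was used only for (c) and for the middle term $A\otimes V$ of (2). In general we replace $T\otimes V$ by a flat module mapping onto it, and modify (1) accordingly. We state the result in a form that also serves in Section 4.

**Lemma 3.** *Let $B$ be a nonnegatively graded ring, and let $\partial:G\to B^+$ be a map of graded $B$-bimodules satisfying (a). Put $N=\ker\partial$, $I=\operatorname{im}\partial$ and $A=B/I$. Let $\varepsilon:F\to B^+$ be a map of graded left $B$-modules, with $F$ flat and $\varepsilon(F)+I=B^+$. Define*
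$$\beta:G\otimes_BF\to F\oplus G,\qquad \beta(g\otimes u)=(-\partial(g)u,\ g\,\varepsilon(u)),$$
$$L=\{(u,g)\in F\oplus G:\varepsilon u+\partial g=0\}/\operatorname{im}\beta,\qquad K=\ker(F/IF\to A).$$
*Then $h\mapsto(0,h)$ and $(u,g)\mapsto u$ induce an exact sequence of graded left $A$-modules*
$$0\to N/NB^+\to L\to K\to0 .\tag{5}$$

*Proof.* If $\varepsilon u+\partial g=0$ and $h\in G$, then (a) gives $\partial(h)(u,g)=-\beta(h\otimes u)$. Hence $IL=0$.

The map $L\to K$ is onto by the definition of $K$. If the class of $(u,g)$ lies in its kernel, then $u\in IF$. Adding an element of $\operatorname{im}\beta$ brings the pair to the form $(0,h)$, and necessarily $h\in N$.

Finally, $\beta(\xi)$ has first coordinate zero exactly when $\xi$ comes from $N\otimes_BF$, because $F$ is flat. So $(0,h)\in\operatorname{im}\beta$ exactly when $h\in N\varepsilon(F)$. By (a) we have $NI=0$, so $N\varepsilon(F)=NB^+$. ∎

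*Proof of Theorem 1 in general.* It suffices to prove (4). Facts (a) and (b) still hold.

Choose a free left $S$-module $E$, placed in degree one, and a surjection $E\to V$. Apply Lemma 3 with $B=T$ and the surjection
$$\varepsilon:F=T\otimes E\to T\otimes V=T^+ .$$
By right exactness, $\ker\varepsilon$ is generated in degree one.

The exact sequence $0\to K\to A\otimes E\to A\to S\to0$ has free middle terms. As before, (5) gives an exact sequence
$$\operatorname{Tor}_3^A(S,S)\to N/(VN+NV)\to L/VL .$$
We show that the second arrow is zero.

Let $h\in N^m$ with $m\ge2$. By (b), write $h=\sum v_ig_i+\sum g'_j\,\varepsilon(u'_j)$, with $v_i\in V$ and homogeneous factors, each term having degree $m$. Choose $u_i\in F^{m-1}$ with $\varepsilon u_i=-\partial g_i$. Then
$$(0,h)=\sum v_i\,(u_i,g_i)+\sum\beta(g'_j\otimes u'_j)+(q,0)$$
for some $q\in(\ker\varepsilon)^m$. Since $m\geq2$, we have $q\in V\ker\varepsilon$. Hence the class of $(0,h)$ lies in $VL$. ∎

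## 4. When $T$ is not a tensor ring

For general $T$, the theorem of [ASS] has an extra hypothesis, the vanishing of a certain homology group. We recall its definition.

Let $D$ be a graded ring generated by $D^1$ over $D^0=S$. Let $z\in D^1$ be central, put $A=D/zD$, and suppose that $A^1$ is left projective. Fix a graded resolution $(A\otimes V_*,d_*)$ of the left $A$-module $S$, with $V_0=S$, $V_1=A^1$ and all $V_n$ projective over $S$.

Put $F_n=D\otimes V_n$ and $F_{-1}=0$, and write $X(-1)^n=X^{n-1}$. By projectivity, we can choose lifts $e_n:F_n\to F_{n-1}$ of $d_n$ for $n\ge1$, and maps $f_n:F_n\to F_{n-2}(-1)$ for $n\ge2$, such that
$$e_{n-1}e_n=(-1)^{n-1}zf_n .$$
With $e_0=0$ and $f_1=0$, define $\delta_n:M_n\to M_{n-1}$ by
$$M_n=F_n\oplus F_{n-1}(-1),\qquad \delta_n(x,y)=\big(e_nx+(-1)^{n-1}zy,\ f_nx+e_{n-1}y\big).$$
Then $\delta_1\delta_2=0$. The group in question is $H=\ker\delta_1/\operatorname{im}\delta_2$, written $H_1({}^1M_*)$ in [ASS].

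**Theorem 4** (cf. [ASS, Theorems 3.12 and 3.14]). *The following are equivalent:*

1. *$z$ is not a zero divisor;*
2. *$H=0$, and multiplication by $z$ is injective on $D^n$ whenever $V_3^{n+1}\ne0$;*
3. *$H=0$ and $\delta_2\delta_3=0$;*
4. *$(M_*,\delta_*)$ is a projective resolution of $S$ over $D$.*

*Proof.* Apply Lemma 3 with $B=D$, $G=D(-1)$, $\partial$ multiplication by $z$, and $\varepsilon=e_1$. Identity (a) holds because $z$ is central. We obtain
$$N=\operatorname{ann}(z)(-1),\qquad K=\ker d_1,\qquad L=\ker\delta_1/\delta_2(0\oplus F_1(-1)).$$
The map $u\mapsto\delta_2(u,0)$ induces a map $\theta:A\otimes V_2\to L$. It has cokernel $H$ and lifts the surjection $d_2:A\otimes V_2\to K$. Since $\ker d_2=\operatorname{im}d_3$, sequence (5) and the snake lemma give an exact sequence
$$A\otimes V_3\xrightarrow{\ \theta d_3\ }N/ND^+\longrightarrow H\longrightarrow0 .\tag{6}$$

*1 ⇔ 2.* If $N=0$, then $H=0$ by (6). Conversely, if $H=0$, then $V_3$ maps onto $N/(D^+N+ND^+)$. A lowest nonzero component $N^{n+1}=\operatorname{ann}(z)^n$ would then force $V_3^{n+1}\ne0$, contradicting 2.

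*3 ⇒ 1.* For $w\in F_3$ with image $\bar w\in A\otimes V_3$, the element $\theta d_3(\bar w)$ is the class of $\delta_2\delta_3(w,0)$. So (6) gives $N=ND^+$, and hence $N=0$.

*1 ⇒ 4.* Multiplication by $z$ is injective on every $F_n$. Direct expansion gives
$$\delta_n\delta_{n+1}(x,y)=\big(0,(f_ne_{n+1}+e_{n-1}f_{n+1})x\big).$$
The equations defining the $f_n$ show that $z$ kills this element, so it is zero.

Let $(x,y)\in M_n$ be a cycle, with $n\ge1$. Exactness of $A\otimes V_*$ gives $x=e_{n+1}u+(-1)^nzv$ for some $u,v$. Then $(x,y)-\delta_{n+1}(u,v)$ is a cycle $(0,y')$. Thus $zy'=0$, and so $y'=0$. Finally, $\operatorname{im}\delta_1=D^+$.

*4 ⇒ 3* is trivial. ∎

Now let $T$ and $P$ be as at the start of Section 1. Let $D$ be the quotient of $T[z]$ by the ideal generated by the homogenizations $\sum_ip^i(x)z^{\deg x-i}$ of the nonzero $x\in P$.

Setting $z=1$ identifies $T[z]^n$ with $T^{\le n}$, and identifies the degree $n$ part of this ideal with $P_n$. Thus $D^n=T^{\le n}/P_n$, and multiplication by $z$ is induced by the inclusion $T^{\le n}\subseteq T^{\le n+1}$. It follows that $D/zD=A$, and that $z$ is injective on $D^n$ exactly when $(J_n)$ holds. Theorem 4 and the first step of Section 2 now give the following.

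**Corollary 5** ([ASS, Theorem 5.1]). *Suppose that $A^1$ is left projective. Then $P$ is of PBW type if and only if $H=0$ and $(J_n)$ holds for $1\le n\le c_{V_3}$.*

### Two reformulations

For completeness we deduce the two remaining general statements of [ASS]. There $T=T_S(V)$ with $V=A^1$ left projective. For a graded subbimodule $R'\subseteq R$, the ring $U$ is called a PBW deformation of $T/\langle R'\rangle$ if the composite of surjections
$$T/\langle R'\rangle\to A\to\operatorname{gr}U$$
is bijective. Equivalently, $\langle R'\rangle=I$ and $P$ is of PBW type. So assume that $\langle R'\rangle=I$.

**[ASS, Theorem 5.4(1)]** assumes that there is a left projective bimodule of relations $R_0$. It is Corollary 5 for a resolution with $c_{V_3}=c(A)$, so we need only construct such a resolution.

The surjection $A\otimes R_0\to I/IV$ becomes bijective under $S\otimes_A-$. Its kernel $Z$ therefore satisfies
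$$S\otimes_AZ\cong\operatorname{Tor}_1^A(S,I/IV)\cong\operatorname{Tor}_3^A(S,S).$$
So $Z$ is generated in the degrees where $\operatorname{Tor}_3^A(S,S)$ is nonzero. Take $V_2=R_0$, and take $V_3$ free on such generators.

**[ASS, Theorem 5.5]** assumes that $R'$ is a bimodule of relations and that $R$ is a projective bimodule. It says that $P$ is of PBW type if and only if there is a filtered map $\alpha:R'\to P$ whose image $P'$ generates $\langle P\rangle$ and satisfies $(J_n)$ for $1\le n\le c(A)$.

If $\langle P'\rangle=\langle P\rangle$, then $P$ and $P'$ define the same map $A\to\operatorname{gr}U$, and Theorem 1 applies to $P'$. So it remains to find $\alpha$ with $\langle P'\rangle=\langle P\rangle$ when $P$ is of PBW type.

Split the surjections $p^n:P^{\le n}\to R^n$, and restrict the splittings to $R'$. Then $p^n(\langle P\rangle^{\le n})=I^n=p^n(P'_n)$. Induction on $n$ gives $\langle P\rangle^{\le n}\subseteq\langle P'\rangle$, as required.
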